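\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\dist}{\mathsf d}
\newcommand{\cost}{\mathsf c}
\renewcommand{\d}{\mathrm d}
\newcommand{\D}{\mathrm D}
\newcommand{\De}{\mathbf D}
\newcommand{\Rem}{\mathbf R}
\newcommand{\EN}{\mathcal E_N}
\newcommand{\eps}{\varepsilon}
\newcommand{\cOm}{\overline\Omega}
\newcommand{\ip}[2]{\langle\nabla #1,\nabla #2\rangle}
\DeclareMathOperator{\lip}{lip}
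\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\OptGeo}{OptGeo}

\title{\bf A direct proof of the sharp ABP estimate\\ on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By penalizing the dual Kantorovich problem, we give a short proof of Han's sharp
Alexandroff--Bakelman--Pucci (ABP) estimate on ${\rm RCD}(K,N)$ spaces. The proof
uses Kantorovich duality, first order Sobolev calculus, and one application of the
inequality that defines the curvature-dimension condition. It needs no heat flow,
optimal maps, Laplacian comparison or earlier ABP estimate.
\end{abstract}

\tableofcontents

\section{Introduction}

An ABP estimate says that a function with Laplacian bounded from above can be
touched from below by paraboloids on a set of definite measure. Cabr\'e
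\cite{Cabre} brought this principle to Riemannian manifolds, with squared distance
functions in the role of paraboloids, and Wang--Zhang \cite{WZ} proved it under a
lower Ricci bound. On ${\rm RCD}$ spaces, Mondino--Semola \cite{MS} and Gigli
\cite{G23} obtained non-sharp versions in their work on harmonic maps. The sharp
estimate is due to Han \cite{Han}. For later developments see \cite{HX,HZZ}.

The purpose of this paper is to derive Han's theorem directly from the definition
of an ${\rm RCD}(K,N)$ space. Throughout, $\Omega\subset X$ is a non-empty bounded
open set, $\De\subset X$ is a non-empty compact set, and $\dist_y:=\dist(\cdot,y)$.

\begin{definition}[Contact sets, cf.\ \cite{WZ,Han}]
For $u\in C(X)$ and $t>0$, put
\begin{align*}
\Rem_2&:=\Big\{x\in\cOm:\ x\text{ minimizes }u+\tfrac1{2t}\dist_y^2\text{ on }\cOm
 \text{ for some }y\in\De\Big\},\\
\Rem_1&:=\Big\{x\in\cOm:\ x\text{ minimizes }u+\dist_y\text{ on }\cOm
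 \text{ for some }y\in\De\text{ with }\dist(x,y)=t\Big\}.
\end{align*}
\end{definition}

We write $\Theta:=\sup_{\Omega\times\De}\dist$ and
$\Phi:=\inf_{\Omega\times\De}\dist$. The functions $s_\kappa,c_\kappa$ and the weak
meaning of $\Delta u\le L$ are recalled in Section \ref{pre}.

\begin{theorem}[ABP estimate]\label{main}
Let $(X,\dist,\mm)$ be an ${\rm RCD}(K,N)$ space, $K\in\R$, $N\in(1,\infty)$.
Let $u\in C(X)\cap W^{1,2}(X)$ satisfy $\Delta u\le L$ in $\Omega$ for some
$L\in\R$. Let $t>0$ and $i\in\{1,2\}$, and suppose that $\Rem_i\subset\Omega$.
If $i=1$, suppose also that for every $y\in\De$ the minimum of $u+\dist_y$ on
$\cOm$ is attained at some point at distance $t$ from $y$. Then
\begin{equation}\label{abp}
\mm(\De)\le\mm(\Rem_i)
\left(c_{K/N}(\theta)+\frac{t\,s_{K/N}(\theta)}{N\theta}\,L\right)^{N},
\qquad
\theta:=\begin{cases}\Theta&\text{if }K\le0,\\ \Phi&\text{if }K>0,\end{cases}
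\end{equation}
and the quantity in brackets is non-negative. For $K=0$ this gives
\[
\mm(\De)\le\mm(\Rem_i)\Big(1+\frac{tL}N\Big)^N\le\mm(\Rem_i)\,e^{tL}.
\]
\end{theorem}

If $u\in\D(\Delta,\Omega)$ is continuous with $\Delta u\in L^\infty$, we may take
$L=\|(\Delta u)^+\|_{L^\infty}$, and we obtain all cases of
\cite[Theorem 1.4]{Han}.

\medskip

Han's strategy is to transport the uniform measure $\nu$ on $\De$ to a measure on
the contact set, where $-tu$ agrees with a Kantorovich potential, and to
differentiate an entropy along this transport. Two obstacles account for most of
his proof.
\begin{itemize}
\item The measure on the contact set is not known in advance to have a density.
In \cite{Han} this is taken from the proof of the non-sharp ABP estimate
\cite[Theorem 4.3]{MS}.
\item The density is too rough for integration by parts. Smoothing it moves mass
off the contact set, to points where the potential differs from $-tu$. One must
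then control the Laplacian of the potential and the entropies of the transported
approximations.
\end{itemize}
Besides \cite{MS}, the resulting argument relies on the heat flow \cite{AGS},
Laplacian comparison \cite{G15}, optimal maps \cite{GRS}, density bounds along
geodesics \cite{Rajala} and the entropic curvature-dimension condition \cite{EKS}.

We avoid both obstacles by starting from a different measure. A concave
maximization problem yields a probability measure $\mu=g^{2N/(N-1)}\mm$, where $g$
is Lipschitz and supported near the contact set. Its Kantorovich potential towards
$\nu$ is, up to a small error,
\[
\varphi=-tu-\eps g\qquad\text{on }\{g>0\}.
\]
The R\'enyi entropy of $\mu$ is $\EN(\mu)=\int g^2\,\d\mm$. Along the geodesic
$(\mu_r)$ from $\mu$ to $\nu$, a formal computation gives
\begin{equation}\label{formal}
N\frac{\d}{\d r}\Big|_{r=0}\EN(\mu_r)=\int\ip{g^2}{\varphi}\,\d\mm
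=t\int g^2\Delta u\,\d\mm-2\eps\int g|\D g|^2\,\d\mm\le tL\,\EN(\mu).
\end{equation}
The term created by the regularization has a favourable sign and is discarded.
Proposition \ref{functional} is the rigorous form of \eqref{formal}, and the
theorem follows on inserting it into the ${\rm CD}(K,N)$ inequality. No limit of
measures is taken.

\bigskip
\noindent{\bf Final remarks:}
\begin{itemize}
\item The link between contact sets and optimal transport comes from
\cite{MS,G23,Han}. The plan of getting the sharp constant from an entropy
derivative, and the computation behind Lemma \ref{one}, are Han's.
\item Our maximization problem is the dual of one step of the
Jordan--Kinderlehrer--Otto scheme \cite{JKO} for a porous medium equation with
drift \cite{Otto}; such dual problems are studied in \cite{JKT}. Estimating a
second entropy along such a step is the flow interchange idea of
Matthes--McCann--Savar\'e \cite{MMS}. The closest computation to \eqref{formal}
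that we know is that of Di Marino--Santambrogio \cite[Section 3]{DS} on convex
Euclidean domains. What appears to be new is the use of this device, with a
vanishing penalty, to measure contact sets. We prove what we need from these
sources.
\item The hypothesis $\mm(\partial\Omega)=0$ and the lower bound on $\Delta u$,
both assumed in \cite{Han}, are not needed.
\end{itemize}

\noindent{\bf Organization of the paper:}
Section \ref{pre} states the standard facts we use and proves two elementary lemmas
on gradients. Section \ref{sec:abp} constructs $\mu$, bounds the derivative of its
entropy, and proves Theorem \ref{main}.

\section{Preliminaries}\label{pre}

As in \cite{Han}, the metric space $(X,\dist)$ is proper and geodesic, and $\mm$ is
a Radon measure with $\supp\mm=X$. We write $\cost(x,y):=\frac12\dist^2(x,y)$ and
$a^\pm:=\max\{\pm a,0\}$.

\subsection{Optimal transport and curvature-dimension condition}

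\subsubsection*{Kantorovich duality}

Call a pair $(\varphi,\psi)\in C(\cOm)\times C(\De)$ \emph{admissible} if
$\varphi(x)+\psi(y)\le\cost(x,y)$ on $\cOm\times\De$, and let
$\Gamma(\varphi,\psi)\subset\cOm\times\De$ be the set where equality holds. For
probability measures $\mu$ on $\cOm$ and $\nu$ on $\De$, Kantorovich duality
\cite[Theorem 5.10]{V} states that
\begin{equation}\label{dual}
\min_\Pi\int\cost\,\d\Pi=\sup_{(\varphi,\psi)\text{ admissible}}
\left\{\int\varphi\,\d\mu+\int\psi\,\d\nu\right\},
\end{equation}
where $\Pi$ ranges over the couplings of $\mu$ and $\nu$. Hence, if
$(\varphi,\psi)$ attains the supremum, every optimal coupling is concentrated on
$\Gamma(\varphi,\psi)$.

The set $\OptGeo(\mu,\nu)$ consists of the probability measures $\pi$ on constant
speed geodesics $\gamma:[0,1]\to X$ under which the law of $(\gamma_0,\gamma_1)$ is
an optimal coupling of $\mu$ and $\nu$. We denote the law of $\gamma_r$ by $\mu_r$.

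\subsubsection*{Curvature-dimension condition}

Let $s_\kappa$ solve $s''+\kappa s=0$ with $s(0)=0$, $s'(0)=1$, and let
$c_\kappa:=s_\kappa'$. The quotient $s_\kappa(\ell)/\ell$ is read as $1$ at
$\ell=0$. For $r\in(0,1)$ set
\[
\sigma^{(r)}_{K,N}(\ell):=\frac{s_{K/N}(r\ell)}{s_{K/N}(\ell)},\qquad
\tau^{(r)}_{K,N}(\ell):=r^{1/N}\,\sigma^{(r)}_{K,N-1}(\ell)^{1-1/N},
\]
where $\sigma^{(r)}_{K,N}(\ell)$ is read as $r$ if $\ell=0$ and as $+\infty$ if
$K\ell^2\ge N\pi^2$. These elementary functions satisfy
$\tau^{(r)}_{K,N}\ge\sigma^{(r)}_{K,N}$. They are non-increasing in $\ell$ for
$K\le0$ and non-decreasing in $\ell$ for $K\ge0$ (see \cite[Section 1]{Sturm}).

For a probability measure $\mu$ whose absolutely continuous part is $\rho\,\mm$,
put $\EN(\mu):=\int\rho^{1-1/N}\,\d\mm$. H\"older's inequality gives
\begin{equation}\label{holder}
\EN(\mu)\le\mm(\supp\mu)^{1/N}.
\end{equation}
We use the Lott--Sturm--Villani condition ${\rm CD}(K,N)$ \cite{LV,Sturm} in the
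form adopted in \cite{Han}. By its definition, for any two probability measures
$\mu=\rho_0\mm$ and $\nu=\rho_1\mm$ with bounded supports, there are
$\pi\in\OptGeo(\mu,\nu)$ and an optimal coupling $\Pi$ such that for all
$r\in(0,1)$
\begin{equation}\label{cd}
\EN(\mu_r)\ge\int\Big[\tau^{(1-r)}_{K,N}\big(\dist(x,y)\big)\rho_0(x)^{-1/N}
+\tau^{(r)}_{K,N}\big(\dist(x,y)\big)\rho_1(y)^{-1/N}\Big]\,\d\Pi(x,y).
\end{equation}

\subsection{Differential structure of metric measure spaces}

The following basic facts can be found in \cite{AGS,G15}. The slope of a Lipschitz
function is $\lip f(x):=\limsup_{z\to x}|f(z)-f(x)|/\dist(z,x)$, with value $0$ at
isolated points. Each $f\in W^{1,2}(X)$ has a minimal weak upper gradient
$|\D f|$, and there are Lipschitz functions $f_n$ with
\begin{equation}\label{relax}
f_n\to f\quad\text{and}\quad\lip f_n\to|\D f|\qquad\text{in }L^2(\mm).
\end{equation}
If $f$ is Lipschitz, then $|\D f|\le\lip f$ a.e.

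An ${\rm RCD}(K,N)$ space is a ${\rm CD}(K,N)$ space on which $W^{1,2}(X)$ is a
Hilbert space. Polarizing $|\D f|^2$ then gives a symmetric bilinear form
$\ip fh\in L^1(\mm)$, written $\D f(\nabla h)$ in \cite{Han}. It obeys the
Cauchy--Schwarz inequality and the chain rule. It is also \emph{local}, meaning
that $\ip fh=\ip{\tilde f}h$ a.e.\ on $\{f=\tilde f\}$. A Lipschitz function on
$\cOm$ has a compactly supported Lipschitz extension to $X$, so by locality these
notions apply to it a.e.\ on $\Omega$.

Let $\Lip_c(\Omega)$ be the space of Lipschitz functions with compact support in
$\Omega$. For $u\in W^{1,2}(X)$, the statement \emph{$\Delta u\le L$ in $\Omega$}
means that
\begin{equation}\label{lap}
-\int\ip fu\,\d\mm\le L\int f\,\d\mm
\qquad\text{for all non-negative }f\in\Lip_c(\Omega).
\end{equation}

The first lemma lets us avoid any regularity theory for $u$.

\begin{lemma}[Lipschitz approximation]\label{approx}
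Let $v\in C(X)\cap W^{1,2}(X)$. For a Lipschitz function $w$ on $\cOm$ put
\[
\err(w):=(\lip w)^2-2\ip wv+|\D v|^2\ \ge\ |\D(w-v)|^2\ \ge\ 0 .
\]
For every $\eps>0$ there is such a $w$ with $|w-v|\le\eps$ on $\cOm$ and
$\int_\Omega\err(w)\,\d\mm\le\eps^2$.
\end{lemma}

\begin{proof}
Take $f_n\to v$ as in \eqref{relax}. This sequence is bounded in the Hilbert space
$W^{1,2}(X)$, so it converges weakly to $v$ there. Hence
$\int_\Omega\err(f_n)\,\d\mm\to0$.

Fix a Lipschitz function $b$ with $|b-v|\le\eps/3$ on the compact set $\cOm$. Let
$w_n$ be $f_n$ truncated from below by $b-2\eps/3$ and from above by $b+2\eps/3$,
so that $|w_n-v|\le\eps$ on $\cOm$. Put
$B_n:=\{x\in\Omega:|f_n-b|(x)\ge2\eps/3\}$. Then $w_n=f_n$ on the open set
$\Omega\setminus B_n$, and so
\[
\int_\Omega\err(w_n)\,\d\mm\le\int_\Omega\err(f_n)\,\d\mm
+\int_{B_n}\big(\lip f_n+\lip b+|\D v|\big)^2\,\d\mm .
\]
The last integrand converges in $L^1(\Omega)$, and $\mm(B_n)\to0$ because
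$|f_n-v|\ge\eps/3$ on $B_n$. Thus the right-hand side tends to $0$, and we take
$w=w_n$ with $n$ large.
\end{proof}

The second lemma is the easy half of the metric Brenier theorem of \cite{AGS}.

\begin{lemma}[Gradient of a potential]\label{slope}
Let $(\varphi,\psi)$ be admissible, with $\varphi$ Lipschitz. Then for $\mm$-a.e.\
$x\in\Omega$ we have $|\D\varphi|(x)\le\dist(x,y)$ whenever
$(x,y)\in\Gamma(\varphi,\psi)$.
\end{lemma}

\begin{proof}
Let $S_\ell$ be the compact set of points $x$ for which some
$(x,y)\in\Gamma(\varphi,\psi)$ has $\dist(x,y)\le\ell$. For such a pair and any
$z\in\cOm$,
\[
\varphi(z)-\varphi(x)\le\cost(z,y)-\cost(x,y)\le\big(\ell+\dist(x,z)\big)\dist(x,z).
\]
So on each subset of $S_\ell$ of diameter at most $\eta$, the function $\varphi$ is
$(\ell+\eta)$-Lipschitz and has an extension to $X$ with the same constant.
Finitely many such subsets cover $S_\ell$, and locality gives
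$|\D\varphi|\le\ell+\eta$ a.e.\ on $S_\ell\cap\Omega$. Now let $\ell$ and $\eta$
range over the positive rationals.
\end{proof}

\section{Alexandroff--Bakelman--Pucci estimate}\label{sec:abp}

Let $X$, $u$, $L$ and $t$ be as in Theorem \ref{main}. Until the last paragraph of
its proof we assume $\mm(\De)>0$. Put
\[
v:=tu,\qquad \nu:=\frac{\mm\llcorner_\De}{\mm(\De)},\qquad p:=\frac{2N}{N-1}>2 .
\]

\subsection{Contact sets}

\subsubsection*{$2$-contact set}

For $\eta>0$ consider the approximate contact set
\[
\Rem^\eta:=\Big\{x\in\cOm:\ v(x)+\cost(x,y)\le
\min_{\cOm}\big(v+\cost(\cdot,y)\big)+\eta\ \text{ for some }y\in\De\Big\}.
\]
Since $\cOm\times\De$ is compact, these sets are compact and decrease to $\Rem_2$
as $\eta\downarrow0$. Therefore $\mm(\Rem^\eta)\to\mm(\Rem_2)$. Moreover, if
$\Rem_2\subset\Omega$, then $\Rem^\eta\subset\Omega$ for small $\eta$.

In the next lemma $w,\varphi,\psi,g$ and $\mu$ all depend on $\eps$.

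\begin{lemma}[A regular measure near the contact set]\label{measure}
For each $\eps>0$ let $w$ be given by Lemma \ref{approx}. There is an admissible
pair of Lipschitz functions $(\varphi,\psi)$ such that, with
\[
g:=\frac{(\varphi+w)^-}{\eps},\qquad \delta_\eps:=\eps\max_{\cOm}g,
\]
the following hold.
\begin{itemize}
\item[$(1)$] $\mu:=g^p\,\mm\llcorner_\Omega$ is a probability measure, and
$(\varphi,\psi)$ attains the supremum in \eqref{dual}.
\item[$(2)$] $\supp g\subset\Rem^{\delta_\eps+2\eps}$, and $\delta_\eps\to0$ as
$\eps\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
{\bf Step 1.} We maximize
\[
J(\varphi,\psi):=\int\psi\,\d\nu
-\frac1{(p+1)\eps^p}\int_\Omega\big((\varphi+w)^-\big)^{p+1}\,\d\mm
\]
over all admissible pairs. Replace $\psi$ by
$\min_{x\in\cOm}[\cost(x,\cdot)-\varphi(x)]$, and then $\varphi$ by
$\min_{y\in\De}[\cost(\cdot,y)-\psi(y)]$. This preserves admissibility and
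decreases neither function, so it does not decrease $J$. It therefore suffices to
consider pairs of $\Theta$-Lipschitz functions with
\begin{equation}\label{conj}
\varphi(x)=\min_{y\in\De}\big[\cost(x,y)-\psi(y)\big]\qquad\text{for all }x\in\cOm.
\end{equation}
This class is closed under uniform convergence. With $a:=\max\psi$, \eqref{conj}
gives $-a\le\varphi\le\Theta^2/2-a$, and hence
\[
J(\varphi,\psi)\le a-\frac{\mm(\Omega)}{(p+1)\eps^p}
\Big(\big(a-\Theta^2/2-\max w\big)^+\Big)^{p+1}.
\]
The right-hand side tends to $-\infty$ as $|a|\to\infty$. So a maximizing sequence
is uniformly bounded, and the Arzel\`a--Ascoli theorem gives a maximizer
$(\varphi,\psi)$ in this class.

\medskip
{\bf Step 2.} Let $(\varphi',\psi')$ be any admissible pair. The segment from
$(\varphi,\psi)$ to $(\varphi',\psi')$ consists of admissible pairs.
Differentiating $J$ at its initial point, we get
\[
\int(\psi'-\psi)\,\d\nu+\int_\Omega(\varphi'-\varphi)\,g^p\,\d\mm\le0 .
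\]
The choices $(\varphi',\psi')=(\varphi\pm1,\psi\mp1)$ show that
$\int_\Omega g^p\,\d\mm=1$. The inequality then says that $(\varphi,\psi)$ is
optimal in \eqref{dual}. This proves (1).

\medskip
{\bf Step 3.} Suppose $g(x)>0$, and let $y$ attain the minimum in \eqref{conj}.
For every $z\in\cOm$,
\[
w(x)+\cost(x,y)<-\varphi(x)+\cost(x,y)=\psi(y)
\le-\varphi(z)+\cost(z,y)\le w(z)+\cost(z,y)+\delta_\eps .
\]
Since $|w-v|\le\eps$, the point $x$ lies in the closed set
$\Rem^{\delta_\eps+2\eps}$.

Finally, suppose that $\delta_\eps\ge2\eta>0$ along a sequence $\eps\to0$. We may
assume that maximum points of $g$ converge to some $x_0\in\cOm$. Recall that
$\varphi$ is $\Theta$-Lipschitz, $v$ is continuous and $|w-v|\le\eps$. So there is
a fixed open ball $B\ni x_0$ such that $\eps g\ge\eta$ on $B\cap\Omega$ for all
small $\eps$ in the sequence. The open set $B\cap\Omega$ is non-empty, so it has
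positive measure. Then (1) gives $1\ge(\eta/\eps)^p\,\mm(B\cap\Omega)\to\infty$, a
contradiction.
\end{proof}

\subsubsection*{$1$-contact set}

\begin{lemma}\label{one}
Under the hypotheses of Theorem \ref{main} with $i=1$, we have
$\Rem_2\subset\Rem_1$.
\end{lemma}

\begin{proof}
For $y\in\De$ write
\[
u+\frac{\dist_y^2}{2t}+\frac t2=(u+\dist_y)+\frac{(\dist_y-t)^2}{2t}.
\]
By hypothesis, some point of $\cOm$ minimizes the first summand on the right and
makes the second vanish. So every minimizer of the sum has both properties, and
belongs to $\Rem_1$.
\end{proof}

\subsection{Functional ABP estimate}

We first bound the derivative of the entropy by the classical tangent line argument
(cf.\ \cite[Theorem 20.1]{V} and \cite[Proposition 5.10]{G15}). Since our density
may vanish, we shift the point of tangency slightly.

\begin{lemma}[Derivative of the entropy]\label{derivative}
Let $g\in\Lip_c(\Omega)$ be non-negative and such that $\mu=g^p\mm$ is a
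probability measure. Let $\pi\in\OptGeo(\mu,\nu)$, and put
$\dot g(\gamma):=\liminf_{r\downarrow0}\big(g(\gamma_r)-g(\gamma_0)\big)/r$. Then
\[
N\limsup_{r\downarrow0}\frac{\EN(\mu_r)-\EN(\mu)}r
\le-2\int g(\gamma_0)^{1-p}\,\dot g(\gamma)\,\d\pi(\gamma).
\]
\end{lemma}

\begin{proof}
Almost every $\gamma$ starts in $\{g>0\}$ and has length at most $\Theta$. Hence
$\mu_r$ is concentrated on $\Omega$ for small $r$, and
$|g(\gamma_r)-g(\gamma_0)|\le Cr$ for a constant $C>0$.

Since $(N-1)(2-p)=-2$, the weighted arithmetic--geometric mean inequality gives
\[
N\rho^{1-1/N}\le h^2+(N-1)\,h^{2-p}\rho\qquad\text{for }\rho\ge0,\ h>0 .
\]
Apply it with $h=g+Cr$ to the density $\rho$ of the absolutely continuous part of
$\mu_r$, and integrate over $\Omega$. For small $r>0$ we obtain
\begin{equation}\label{tangent}
N\EN(\mu_r)\le\int_\Omega(g+Cr)^2\,\d\mm
+(N-1)\int\big(g(\gamma_r)+Cr\big)^{2-p}\,\d\pi(\gamma).
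\end{equation}
At $r=0$ both sides equal $N\int g^2\,\d\mm$. The first term on the right has
derivative $2C\int g\,\d\mm$ at $r=0$. In the second term
$g(\gamma_r)+Cr\ge g(\gamma_0)$, so the difference quotients of the integrand are
non-positive. By Fatou's lemma, the upper right derivative of this term at $r=0$ is
at most
\[
-2\int g(\gamma_0)^{1-p}\big(\dot g(\gamma)+C\big)\,\d\pi
=-2\int g(\gamma_0)^{1-p}\,\dot g(\gamma)\,\d\pi-2C\int g\,\d\mm .
\]
The two terms containing $C$ cancel.
\end{proof}

\begin{proposition}[A functional ABP estimate]\label{functional}
Let $g$, $\mu$ and $\delta_\eps$ be as in Lemma \ref{measure}, and suppose that
$\supp g\subset\Omega$. Then for every $\pi\in\OptGeo(\mu,\nu)$,
\[
N\limsup_{r\downarrow0}\frac{\EN(\mu_r)-\EN(\mu)}r\le tL\,\EN(\mu)+\delta_\eps .
\]
\end{proposition}

\begin{proof}
Extended by zero, $g$ belongs to $\Lip_c(\Omega)$. On the open set $\{g>0\}$ we
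have
\begin{equation}\label{EL}
\eps g=-\varphi-w .
\end{equation}
By Lemma \ref{measure}(1), for $\pi$-a.e.\ $\gamma$ the pair
$(x,y):=(\gamma_0,\gamma_1)$ lies in $\Gamma(\varphi,\psi)$ and has $g(x)>0$. Put
$\ell:=\dist(x,y)$. As $r\downarrow0$,
\begin{align*}
\varphi(\gamma_r)-\varphi(x)&\le\cost(\gamma_r,y)-\cost(x,y)=-r\ell^2+o(r),\\
w(\gamma_r)-w(x)&\le r\ell\,\lip w(x)+o(r).
\end{align*}
Lemma \ref{slope} applies at $\mu$-a.e.\ $x$, because $\mu\ll\mm$. Together with
\eqref{EL}, this gives for $\pi$-a.e.\ $\gamma$
\begin{equation}\label{a}
2\eps\,\dot g(\gamma)\ge2\ell^2-2\ell\,\lip w(x)\ge\ell^2-(\lip w)^2(x)
\ge\big(|\D\varphi|^2-(\lip w)^2\big)(x).
\end{equation}
Expanding $|\D(\varphi+v)|^2\ge0$ and using \eqref{EL} with locality, we have
$\mm$-a.e.\ on $\{g>0\}$
\begin{equation}\label{b}
|\D\varphi|^2-(\lip w)^2\ge-2\ip\varphi v-|\D v|^2-(\lip w)^2=2\eps\ip gv-\err(w).
\end{equation}
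The law of $\gamma_0$ is $g^p\mm$, so \eqref{a} and \eqref{b} yield
\[
-2\int g(\gamma_0)^{1-p}\,\dot g(\gamma)\,\d\pi
\le-\int\ip{g^2}v\,\d\mm+\frac1\eps\int_\Omega g\,\err(w)\,\d\mm .
\]
By \eqref{lap}, the first term on the right is at most
$tL\int g^2\,\d\mm=tL\,\EN(\mu)$. The second is at most $\delta_\eps$, since
$g\le\delta_\eps/\eps$, $\err(w)\ge0$ and $\int_\Omega\err(w)\,\d\mm\le\eps^2$.
Lemma \ref{derivative} finishes the proof.
\end{proof}

\subsection{Main results}

\subsubsection*{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{one}, which does not use $\mm(\De)>0$, it is enough to treat $i=2$.
Let $A$ denote the quantity in brackets in \eqref{abp}.

Take $g$ and $\mu$ from Lemma \ref{measure}, with $\eps$ so small that
$\Rem^{\delta_\eps+2\eps}\subset\Omega$. Choose $\pi\in\OptGeo(\mu,\nu)$ satisfying
\eqref{cd}. We have $\Phi\le\dist\le\Theta$ on $\cOm\times\De$ and
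$\EN(\nu)=\mm(\De)^{1/N}$. So the monotonicity of the coefficients gives
\begin{equation}\label{cd2}
\EN(\mu_r)\ge\tau^{(1-r)}_{K,N}(\theta)\,\EN(\mu)
+\tau^{(r)}_{K,N}(\theta)\,\mm(\De)^{1/N}.
\end{equation}
The left-hand side is finite by \eqref{holder}. Hence $K\theta^2<(N-1)\pi^2$, and
in particular $s_{K/N}(\theta)/\theta>0$.

In \eqref{cd2} replace $\tau_{K,N}$ by the smaller $\sigma_{K,N}$, subtract
$\EN(\mu)$, divide by $r$ and let $r\downarrow0$. By Proposition \ref{functional},
\[
\frac{\theta}{s_{K/N}(\theta)}\Big(\mm(\De)^{1/N}-c_{K/N}(\theta)\,\EN(\mu)\Big)
\le\frac{tL\,\EN(\mu)+\delta_\eps}N ,
\]
that is,
\[
\mm(\De)^{1/N}\le A\,\EN(\mu)+\frac{s_{K/N}(\theta)}{N\theta}\,\delta_\eps .
\]
Since $\mm(\De)>0$ and $\delta_\eps\to0$, this forces $A>0$. By \eqref{holder} and
Lemma \ref{measure}(2),
\[
\EN(\mu)\le\mm\big(\Rem^{\delta_\eps+2\eps}\big)^{1/N}
\longrightarrow\mm(\Rem_2)^{1/N}\qquad\text{as }\eps\to0 .
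\]
Therefore $\mm(\De)^{1/N}\le A\,\mm(\Rem_2)^{1/N}$, which is \eqref{abp}.

If $\mm(\De)=0$, we only have to check that $A\ge0$. The closed
$\eta$-neighbourhoods of $\De$ are compact and have positive measure. Their
$2$-contact sets are compact and decrease to $\Rem_2$ as $\eta\downarrow0$, so they
lie in $\Omega$ for small $\eta$. By the case just proved the corresponding
brackets are positive, and they converge to $A$.
\end{proof}

\subsubsection*{Complements}

\begin{remark}[Sharpness]
Let $N\ge2$ be an integer and $L\ge0$. On $\R^N$ take $u(x)=L|x|^2/(2N)$ on a large
ball $\Omega$ centred at the origin. Then $\Rem_2=(1+tL/N)^{-1}\De$, so equality
holds in \eqref{abp} with $K=0$.
\end{remark}

\begin{remark}[Keeping the coefficients $\tau$]
We passed from $\tau$ to $\sigma$ only to arrive at the constant of \cite{Han}.
Suppose $\mm(\De)>0$ and put $\kappa:=K/(N-1)$. Differentiating \eqref{cd2} itself,
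the same argument gives
\[
\mm(\De)\le\mm(\Rem_i)\left(\frac{s_\kappa(\theta)}\theta\right)^{N-1}
\left(\frac{1+tL}N+\frac{N-1}N\,
\frac{\theta\,c_\kappa(\theta)}{s_\kappa(\theta)}\right)^N .
\]
\end{remark}

\end{document}
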